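\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\IK}{I_{K\bar K}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{Complete isospin constraints on the $\tau\to K\bar Kn\pi\nu$ decay mode\\ for any number of pions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The set of $\tau\to K\bar Kn\pi\nu$ partial widths allowed by isospin is obtained in closed form for every $n$, with the $K_SK_S$ and $K_SK_L$ channels resolved. The case of three pions is reduced to explicit inequalities, which correct the earlier result. The cases of four and five pions are worked out, and optimal bounds on $\pi^0$ production are proved for all $n$.
\end{abstract}

\section{Introduction}

Isospin restricts the charge configurations of the hadronic $\tau$ decays \cite{gil,ar96}. For the $K\bar Kn\pi$ modes, Roug\'e \cite{ar98,ar03} showed that the allowed domain is a convex hull of points and ellipses when $n\le5$, and he computed it for $n=2$ and $3$. We know of no more complete treatment. His construction takes its coefficients, one symmetry class at a time, from calculations such as \cite{pais,pk,cm}. It has not been applied to $n=4$ and $5$, which are kinematically open. It does not cover $n\ge6$, which the same current reaches at higher mass, because a class may then contain two multiplets of isospin 2. Optimal bounds for arbitrary $n$ are known for purely pionic systems \cite{lsp,prong,ml}, and related bounds for charm decays were given in \cite{pr}.

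We derive one formula that gives the domain for all $n$, and we show that no linear relation between the widths remains to be found. We then correct the three-pion domain of \cite{ar98}, find a new constraint on the $K_SK_S$ and $K_SK_L$ channels, and treat four and five pions. Three families of optimal inequalities follow for arbitrary $n$. One of them contains the main inequality of \cite{ar98} as its case $n=2$.

\section{The general method}

We neglect isospin breaking and $CP$ violation. A set of widths is called allowed if it comes from amplitudes that respect isospin, Bose symmetry, and the parity and $G$-parity of the vector and axial currents.

Let $\Gamma_{jk}$ be the width for the final states in which the pions have total charge $-j$ and $k$ of them are neutral. The kaon pair is $K^0K^-$ for $j=0$ and $K^+\bar K^0$ for $j=2$. For $j=1$ the $K^+K^-$ and $K^0\bar K^0$ widths are added. Since $0\le k\le n-j$ and $n-j-k$ is even, there are $n+1+\lfloor n/2\rfloor$ widths. We collect them in three polynomials,
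\[
\Gamma_j(t)=\sum_k\Gamma_{jk}\,t^k ,
\]
and write $f_{jk}=\Gamma_{jk}/\Gamma$, where $\Gamma$ is the sum of all the $\Gamma_{jk}$.

We first recall the argument of \cite{ar96,ar03}. Let $\eta=\pm$ be the parity of the amplitude under exchange of the two kaon momenta. The $G$-parity of the hadrons is $\eta(-1)^{\IK+n}$. Amplitudes with opposite $\eta$ are orthogonal on phase space. Amplitudes with equal $\eta$ and different $\IK$ belong to different currents, and the vector and axial currents do not interfere in a width. The four sectors $(\eta,\IK)$ therefore add incoherently, and each gives equal $K^+K^-$ and $K^0\bar K^0$ widths. A neutral pair is seen as $K_SK_S$ or $K_LK_L$, with equal rates, for $\eta=+$, and as $K_SK_L$ for $\eta=-$. Writing $\Gamma_{jk}=\Gamma^+_{jk}+\Gamma^-_{jk}$, we have for each pion configuration
\begin{equation}\label{kaons}
\Gamma_{K^+K^-}=\tfrac12\Gamma_{1k},\qquad
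\Gamma_{K_SK_S}=\Gamma_{K_LK_L}=\tfrac14\Gamma^+_{1k},\qquad
\Gamma_{K_SK_L}=\tfrac12\Gamma^-_{1k}.
\end{equation}

The isospin space of $n$ pions is a sum of representations $V_\lambda$ of $U(3)$, labelled by the symmetry classes $\lambda=(n_1n_2n_3)$ of Pais \cite{pais}. We set
\[
p=n_1-n_2,\qquad q=n_2-n_3,\qquad \ell_a=n_a+3-a .
\]
Each $V_\lambda$ contains exactly one multiplet with $I\le1$. It is an isoscalar if $p$ and $q$ are both even, and an isovector otherwise \cite{racah,pais}. We call these classes even and odd respectively. In an odd class one row, $r$, differs in parity from the two others, $r_1<r_2$.

We use Cartesian isospin components, with $\pi^0=e_3$ and $\epsilon=(e_1-ie_2)/\sqrt2$. For $\IK=1$ the pion state is a tensor $A^{ab}$ that transforms as $e_a\otimes e_b$. The first index belongs to the current and the second to the kaon pair. The component in which the pions have charge $-j$ is
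\begin{equation}\label{phi}
\Phi_j=\sum_{a,b}\epsilon_a\,(\xi_j)_b\,A^{ab},\qquad
(\xi_0,\xi_1,\xi_2)=(\bar\epsilon,e_3,\epsilon).
\end{equation}
For $\IK=0$ the state is a vector $A^a$ and only $\Phi_1=\sum_a\epsilon_aA^a$ occurs. In both cases
\[
\Gamma_j(t)=\langle\Phi_j|\,t^{N_0}|\Phi_j\rangle ,
\]
where $N_0$ counts the neutral pions. Now $t^{N_0}$ is the action of the matrix $g=\mathrm{diag}(1,1,t)$, which preserves each $V_\lambda$. After expansion on orthonormal momentum and permutation states, the widths are thus sums of contributions from tensors with values in a single $V_\lambda$.

Conversely, every such sum is allowed. For generic momenta, the configurations obtained by permuting the pions and exchanging the kaons are not related by a rotation or a reflection. Either current therefore has as many orthogonal momentum wave functions of any prescribed symmetry as we need.

The allowed $\Gamma_{jk}$ thus form a convex cone ${\cal C}_n$. The two parts $\Gamma^+$ and $\Gamma^-$ range independently over this same cone, so that ${\cal C}_n$ and (\ref{kaons}) also give all the constraints on the $K_S$ and $K_L$ channels.

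\section{The domain for arbitrary \boldmath$n$}

To compute ${\cal C}_n$ we use Elliott's projection from the highest weight \cite{ell}. The overlaps are fixed by hermiticity, as in the rotor description of $SU(3)$ \cite{rowe}. The matrix elements of $g$ are found by triangular factorization, as for spherical functions \cite{hc}.

Let $E_{ab}$ be the generators of $U(3)$, with $E_{ab}e_b=e_a$, and let $|\lambda\rangle$ be the highest weight vector of $V_\lambda$. Any $3\times3$ matrix is the sum of an antisymmetric and an upper triangular one. Hence the vectors $R|\lambda\rangle$, $R\in SO(3)$, span $V_\lambda$. A tensor $A$ is then determined by the matrix $\mu_{ab}=\langle\lambda|A^{ab}\rangle$, since
\begin{equation}\label{mu}
\langle\lambda|R^{-1}|A^{ab}\rangle=(R\mu R^T)_{ab}.
\end{equation}
For any matrix $m$ define the tensor
\begin{equation}\label{Am}
A_m^{ab}=\int dR\;(RmR^T)_{ab}\,R|\lambda\rangle .
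\end{equation}
By (\ref{mu}), $\sum_{ab}\langle A_m^{ab}|A^{ab}\rangle=\tr m^\dagger\mu$. No nonzero tensor is orthogonal to all the $A_m$, so every tensor is of this form. The matrix $\mu$ of $A_m$ is
\[
\mu=Gm=\int dR\;\langle\lambda|R|\lambda\rangle\,RmR^T,\qquad
\langle\lambda|R|\lambda\rangle=R_{11}^{\,p}R_{33}^{\,q}.
\]
The operator $G$ is real, symmetric and non-negative. It commutes with transposition and has the unit matrix as an eigenvector. The total width of $A_m$ is $\frac13\tr m^\dagger Gm$.

A diagonal rotation $d$ multiplies $|\lambda\rangle$ by $d_1^{n_1}d_2^{n_2}d_3^{n_3}$. Changing $R$ into $Rd$ in (\ref{Am}) shows that only the following entries of $m$ and $\mu$ matter: the three diagonal ones for an even class, and $(r_1r_2)$ and $(r_2r_1)$ for an odd class. In the same way, the vector for $\IK=0$ exists only in an odd class and has $m\propto e_r$.

To find $G$, consider the hermitian operator $(XA)^{ab}=\sum_cE_{ac}A^{cb}$. The bra $\langle\lambda|E_{ac}$ vanishes for $c<a$. It equals $n_a\langle\lambda|$ for $c=a$, and $\langle\lambda|(E_{ac}-E_{ca})$ for $c>a$. For $c\neq a$, covariance gives
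\begin{equation}\label{rot}
(E_{ac}-E_{ca})A^{cb}=A^{ab}+\delta_{bc}A^{ca}-\delta_{ab}A^{cc}\qquad\hbox{(no sum)} .
\end{equation}
On the entries of $\mu$ listed above, $X$ therefore acts as
\begin{equation}\label{X}
X_{\rm odd}=\begin{pmatrix}\ell_{r_1}&1\\0&\ell_{r_2}\end{pmatrix},\qquad
X_{\rm even}=\begin{pmatrix}\ell_1&-1&-1\\0&\ell_2&-1\\0&0&\ell_3\end{pmatrix}.
\end{equation}
Hermiticity means that $XG$ is symmetric. In an odd class the two diagonal elements of $G$ are equal, and this condition gives, up to a positive factor,
\begin{equation}\label{Godd}
G_{\rm odd}=\begin{pmatrix}\kappa&-1\\-1&\kappa\end{pmatrix},\qquad\kappa=\ell_{r_1}-\ell_{r_2}.
\end{equation}
In an even class the condition reads
\[
(p+1)G_{12}=G_{22}+G_{23}-G_{13},\qquad (p+q+2)G_{13}=G_{23}+G_{33},\qquad (q+1)G_{23}=G_{33}.
\]
The three row sums of $G$ are equal, and they are positive because the isoscalar exists. Scaling them to 1, which fixes the diagonal elements, we get
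\begin{equation}\label{Geven}
G_{13}=\frac1{p+q+3},\qquad G_{12}=\frac{1-G_{13}}{p+2},\qquad G_{23}=\frac{1-G_{13}}{q+2}.
\end{equation}

It remains to apply $g$, for $t>0$. Write $gR=R'B$, with $R'$ a rotation and $B$ upper triangular with positive diagonal. Put $u=R^Te_3$ and $v=R^T\epsilon$, and define $u',v'$ from $R'$ in the same way. With
\[
s=t^2-1,\qquad \alpha=1+su_1^2,\qquad \beta=1+s(1-u_3^2),
\]
Gram--Schmidt orthogonalization gives $B_{11}=\sqrt\alpha$, $B_{11}B_{22}=\sqrt\beta$, $\det B=t$, and
\begin{equation}\label{prime}
u'=\Big(\frac{tu_1}{\sqrt\alpha},\frac{tu_2}{\sqrt{\alpha\beta}},\frac{u_3}{\sqrt\beta}\Big),\qquad
v'=\Big(\frac{v_1}{\sqrt\alpha},\frac{\alpha v_2-su_1u_2v_1}{\sqrt{\alpha\beta}},\frac{tv_3}{\sqrt\beta}\Big).
\end{equation}
Hence
\[
gR|\lambda\rangle=\Delta\,R'|\lambda\rangle,\qquad \Delta=t^{n_3}\alpha^{p/2}\beta^{q/2}.
\]
We insert (\ref{Am}) in the bra of $\langle\Phi_j|g|\Phi_j\rangle$ and use (\ref{mu}) for the ket. Up to a positive factor independent of $j$ and $t$, the result is
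\begin{align}
\IK=0:&\qquad \Gamma_1(t)=\av{\Delta\,\bar v_rv'_r},\qquad\Gamma_0=\Gamma_2=0,\label{main0}\\
\IK=1:&\qquad \Gamma_j(t)=\av{\Delta\;\overline{(v^Tm\,w_j)}\;\big(v'^{\,T}(Gm)\,w'_j\big)},\label{main1}
\end{align}
where $(w_0,w_1,w_2)=(\bar v,u,v)$, and likewise with primes. The brackets denote the average of $u$ over the unit sphere. The integrands are polynomials, by their origin as matrix elements of $R^{-1}g$. They are evaluated with
\[
2\bar v_av_b=\delta_{ab}-u_au_b-i\sum_c\varepsilon_{abc}u_c,\qquad
\av{u_1^{2a}u_2^{2b}u_3^{2c}}=\frac{(2a-1)!!\,(2b-1)!!\,(2c-1)!!}{(2a+2b+2c+1)!!},
\]
and monomials with an odd exponent average to zero.

Let $D$ be the rotation by $\pi$ about $e_1$. It commutes with $g$, exchanges $\epsilon$ and $\bar\epsilon$, and reverses $e_3$. The change $R\to DR$ then shows that the hermitian forms (\ref{main1}) have real coefficients, so real $m$ suffice.

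This proves the main result. \emph{For every $n$, the cone ${\cal C}_n$ consists exactly of the non-negative combinations of (\ref{main0}), for the odd classes, and of (\ref{main1}), for all classes and all real $m$, with $G$ given by (\ref{Godd}) and (\ref{Geven}).} Equivalently, an inequality $\sum c_{jk}\Gamma_{jk}\ge0$ follows from isospin if and only if it holds for (\ref{main0}) and, for each class, the corresponding $2\times2$ or $3\times3$ form in $m$ is non-negative. The classes with two $I=2$ multiplets, the first of which is $(420)$, need no separate treatment.

For $n\le5$ it is convenient to return to an isospin basis. Let $S^I_\lambda$ be the sum of squared amplitudes with $\IK=1$ and pion isospin $I$, and let $S'_\lambda$ be the sum for $\IK=0$. Let $P^I_j(t)$ be the expectation value of $t^{N_0}$ in the state $|\lambda,I,-j\rangle$. The Clebsch--Gordan coefficients give
\begin{equation}\label{iso}
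\begin{aligned}
\Gamma_0(t)&=\sum_\lambda\Big[S^0_\lambda P^0_0+\tfrac12S^1_\lambda P^1_0+\tfrac1{10}S^2_\lambda P^2_0\Big]+\sqrt{\tfrac25}\sum_{\lambda\ \rm even}J_\lambda H,\\
\Gamma_1(t)&=\sum_\lambda\Big[\big(S'_\lambda+\tfrac12S^1_\lambda\big)P^1_1+\tfrac3{10}S^2_\lambda P^2_1\Big]+\sqrt{\tfrac35}\sum_{\lambda\ \rm odd}J_\lambda H,\\
\Gamma_2(t)&=\sum_\lambda\tfrac35S^2_\lambda P^2_2 .
\end{aligned}
\end{equation}
Here $H$ is the matrix element of $t^{N_0}$ between the $I=2$ state and the $I=0$ or $1$ state of the class. The only condition on $J_\lambda$ is $J_\lambda^2\le S^I_\lambda S^2_\lambda$, with $I=0$ or $1$ accordingly. \emph{The $I=1$ and $I=2$ amplitudes never interfere in $\Gamma_0$}, because $D$ commutes with $t^{N_0}$ and multiplies $|\lambda,I,0\rangle$ by $(-1)^I$.

The polynomials are listed in Table 1. They follow from (\ref{main1}) by taking for $m$ the unit matrix, an antisymmetric matrix or a traceless symmetric one, and normalizing. For instance, the class $(410)$ has $\kappa=6$, and $m_{13}=1$, $m_{31}=\mp1$ give
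\begin{align*}
P^1_0&=3t\av{\alpha u_2^2}, & P^1_1&=\tfrac32\av{\alpha(1-u_2^2+su_1^2)},\\
P^2_0&=15t\av{\alpha u_1^2u_3^2}, & P^2_1&=\tfrac52\av{\alpha\big[u_3^2(1-2u_1^2)+t^2u_1^2(1-2u_3^2)\big]},\\
P^2_2&=\tfrac52t\av{\alpha(1-u_1^2)(1-u_3^2)}, & H&=\tfrac{15}{2\sqrt{21}}\av{\alpha(t^2u_1^2-u_3^2)}.
\end{align*}
For $n=2$, (\ref{iso}) reproduces the equations of \cite{ar98}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{c|c|cc|ccc|c}
$\lambda$&$I$&$P^I_0$&$P^I_1$&$P^2_0$&$P^2_1$&$P^2_2$&$H$\\\hline
(000)&0&$1$&&&&&\\
(100)&1&$t$&$1$&&&&\\
(200)&0&$\frac{2+t^2}3$&&$\frac{1+2t^2}3$&$t$&$1$&$\frac{\sqrt2}3(t^2-1)$\\
(110)&1&$1$&$t$&&&&\\
(300)&1&$\frac{2t+3t^3}5$&$\frac{4+t^2}5$&&&&\\
(210)&1&$t$&$\frac{1+t^2}2$&$t$&$\frac{1+t^2}2$&$t$&$\frac12(t^2-1)$\\
(400)&0&$\frac{8+4t^2+3t^4}{15}$&&$\frac{8+t^2+12t^4}{21}$&$\frac{4t+3t^3}7$&$\frac{6+t^2}7$&$\frac{2(3t^4+t^2-4)}{3\sqrt{35}}$\\
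(310)&1&$\frac{4+t^2}5$&$\frac{3t+2t^3}5$&$t^2$&$\frac{2t+t^3}3$&$\frac{2+t^2}3$&$\sqrt{\frac2{15}}(t^3-t)$\\
(220)&0&$\frac{1+2t^2}3$&&$\frac{2+t^2}3$&$t$&$t^2$&$\frac{\sqrt2}3(t^2-1)$\\
(500)&1&$\frac{8t+12t^3+15t^5}{35}$&$\frac{24+8t^2+3t^4}{35}$&&&&\\
(410)&1&$\frac{4t+t^3}5$&$\frac{4+3t^2+3t^4}{10}$&$\frac{4t+3t^3}7$&$\frac{20+7t^2+15t^4}{42}$&$\frac{16t+5t^3}{21}$&$\frac{3t^4+t^2-4}{2\sqrt{21}}$\\
(320)&1&$\frac{t+4t^3}5$&$\frac{2+3t^2}5$&$t$&$\frac{1+2t^2}3$&$\frac{t+2t^3}3$&$\sqrt{\frac2{15}}(t^2-1)$
\end{tabular}
\caption{The polynomials of Eq.~(\ref{iso}); $I$ is the lowest isospin of the class. Adding 1 to each row of $\lambda$ multiplies all the polynomials by $t$, which gives $(111)$, $(211)$, $(311)$ and $(221)$. The sign of $H$ is a convention. For the diagonal coefficients see also \cite{pais,pk,cm}.}
\end{table}

Finally, \emph{the $\Gamma_{jk}$ satisfy no linear relation, for any $n\ge2$}. To see this, attach to a tensor $A$ an isoscalar state of further pions. This multiplies all the $\Gamma_j(t)$ by the polynomial of that state. Put $x=(2+t^2)/3$ and $y=(t^2-1)/3$, so that $x-y=1$. The isoscalars $(200)$, $(220)$ and $(222)$ give
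\[
x,\qquad x^2-y^2,\qquad x^3-3xy^2+2y^3 .
\]
Their products with $2N$ pions therefore span the monomials $x^{N-i}y^i$ with $i\ne1$. For $N\ge1$ this is the hyperplane $P'(1)=\frac{2N}3P(1)$ in the space of even polynomials of degree at most $2N$.

For each $j$ and for $k_0=0$ or $1$, Table 1 contains a state of $j+k_0$ pions with $\Gamma_j\propto t^{k_0}$. We take it with $\IK=0$ for $j=1$, and with $\IK=1$ and $I\le1$ for $j=0$. When it is completed to $n$ pions by an isoscalar, the mean value of $k$ in $\Gamma_j$ is $(n-j+2k_0)/3$.

Choose $k_0$ with $n-j-k_0=2N$. If $N=0$, there is only one width for this $j$, and it is obtained. Otherwise the products span a hyperplane in the space of the $\Gamma_{jk}$ with this $j$. The other value of $k_0$ gives a different mean, hence a point outside the hyperplane. That point exists unless the isoscalar would have a single pion, which happens for $n=j+2$. We then use $(110)$, $(210)$ or $(220)$ for $j=0,1,2$. The states used for $j=1$ have $\Gamma_0=\Gamma_2=0$, and those used for $j=0$ have $\Gamma_2=0$. Together the three families therefore span the whole space.

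\section{The decay \boldmath$\tau\to K\bar K3\pi\nu$}

The five widths and their final states are
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\Gamma_{01}$:&$K^0K^-\pi^+\pi^-\pi^0$&$\Gamma_{03}$:&$K^0K^-\pi^0\pi^0\pi^0$\\
$\Gamma_{10}$:&$(K\bar K)^0\pi^+\pi^-\pi^-$&$\Gamma_{12}$:&$(K\bar K)^0\pi^-\pi^0\pi^0$\\
$\Gamma_{21}$:&$K^+\bar K^0\pi^-\pi^-\pi^0$.&&
\end{tabular}
\end{center}
Equation (\ref{iso}) gives
\begin{equation}\label{three}
\begin{aligned}
\Gamma_{12}&=\tfrac15S'_{300}+\tfrac12S'_{210}+\tfrac1{10}S^1_{300}+\tfrac14S^1_{210}+\tfrac3{20}S^2_{210}+{\cal I},\\
\Gamma_{10}&=\tfrac45S'_{300}+\tfrac12S'_{210}+\tfrac25S^1_{300}+\tfrac14S^1_{210}+\tfrac3{20}S^2_{210}-{\cal I},\\
\Gamma_{01}&=S^0_{111}+\tfrac15S^1_{300}+\tfrac12S^1_{210}+\tfrac1{10}S^2_{210},\\
\Gamma_{03}&=\tfrac3{10}S^1_{300},\qquad \Gamma_{21}=\tfrac35S^2_{210},\qquad
{\cal I}^2\le\tfrac3{20}S^1_{210}S^2_{210}.
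\end{aligned}
\end{equation}
In the arXiv text of \cite{ar98}, $\Gamma_{01}$ has an additional term $2{\cal I}/\sqrt3$, which then also appears in the total width. We showed above that this term is absent. Indeed the total width cannot contain it, since states of different isospin are orthogonal.

The term changes the domain in both directions. With it, $S^1_{210}=1$, $S^2_{210}=5$ and ${\cal I}=-\sqrt3/2$ give $\Gamma_{01}=0$ and $\Gamma_{21}>0$, which (\ref{three}) forbids. Conversely, (\ref{three}) allows
\[
(\Gamma_{12},\Gamma_{10},\Gamma_{01},\Gamma_{03},\Gamma_{21})=(3,0,2,0,3).
\]
The values of $\Gamma_{10}$ and $\Gamma_{21}$ force $S^1_{210}=3$ and ${\cal I}=3/2$, so the additional term would require $\Gamma_{01}\ge2+\sqrt3$.

The amplitudes can be eliminated completely. With $w=S^1_{210}/2$, define
\begin{align*}
\sigma&=\Gamma_{10}+\Gamma_{12}-\tfrac53\Gamma_{03}-\tfrac12\Gamma_{21}=S'_{300}+S'_{210}+w,\\
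\gamma&=\Gamma_{01}-\tfrac23\Gamma_{03}-\tfrac16\Gamma_{21}=S^0_{111}+w,\\
\delta&=\Gamma_{10}-\Gamma_{12}-\Gamma_{03}=\tfrac35S'_{300}-2{\cal I}.
\end{align*}
For given $\Gamma_{03},\Gamma_{21},\sigma,\gamma\ge0$, the parameter $w$ can take any value from $0$ to $w_1=\min(\sigma,\gamma)$. At fixed $w$, $\delta$ fills the interval from $-\sqrt{2w\Gamma_{21}}$ to $\frac35(\sigma-w)+\sqrt{2w\Gamma_{21}}$. All these intervals contain $0$. The upper end is concave in $w$ and is largest at $w_2=\min(w_1,\frac{25}{18}\Gamma_{21})$. The necessary and sufficient conditions are therefore
\begin{equation}\label{ineq3}
\Gamma_{03},\ \Gamma_{21},\ \sigma,\ \gamma\ge0,\qquad
-\sqrt{2w_1\Gamma_{21}}\le\delta\le\tfrac35(\sigma-w_2)+\sqrt{2w_2\Gamma_{21}} .
\end{equation}

These conditions apply separately to $\Gamma^+$ and $\Gamma^-$. The ratio $K_SK_L/K_SK_S$ is free for any one pion configuration \cite{ar03}, but the ratios for the two configurations are not independent. For fixed $\eta$, the class $(210)$ with $\IK=1$ contributes $\|U+W\|^2$ to $\Gamma^\eta_{12}$ and $\|U-W\|^2$ to $\Gamma^\eta_{10}$, where $U$ and $W$ are its $I=1$ and $I=2$ parts and $4\|W\|^2=\Gamma^\eta_{21}$. Every other term contributes at least as much to $\Gamma^\eta_{10}$ as to $\Gamma^\eta_{12}$. The triangle inequality gives $\sqrt{\Gamma^\eta_{12}}-\sqrt{\Gamma^\eta_{10}}\le\sqrt{\Gamma^\eta_{21}}$. Adding the two sectors and using (\ref{kaons}), we obtain
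\begin{equation}\label{ks}
\begin{aligned}
\Gamma_{K^+\bar K^0\pi^-\pi^-\pi^0}\ \ge\ &4\Big(\sqrt{\Gamma_{K_SK_S\pi^-\pi^0\pi^0}}-\sqrt{\Gamma_{K_SK_S\pi^+\pi^-\pi^-}}\Big)_+^2\\
&+2\Big(\sqrt{\Gamma_{K_SK_L\pi^-\pi^0\pi^0}}-\sqrt{\Gamma_{K_SK_L\pi^+\pi^-\pi^-}}\Big)_+^2,
\end{aligned}
\end{equation}
where $(z)_+=\max(z,0)$. Equality holds when only $U$ and $W$ are present and $U$ is a multiple of $W$ by a factor at least 1.

This constraint is not implied by those on the summed widths. If $\Gamma^+_{12}=\Gamma^-_{10}>0$ and all other widths vanish, the sums satisfy (\ref{ineq3}) but (\ref{ks}) is violated.

\section{The decays \boldmath$\tau\to K\bar K4\pi\nu$ and $\tau\to K\bar K5\pi\nu$}

We label the sub-domains by $[\IK,\lambda]$. A class with an $I=2$ multiplet gives an ellipse. It is obtained by putting in (\ref{iso}), as in \cite{ar98},
\[
S^I_\lambda=\tfrac12(1+\cos\theta),\qquad S^2_\lambda=\tfrac12(1-\cos\theta),\qquad J_\lambda=\tfrac12\sin\theta .
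\]

For four pions the domain of the fractions has dimension six. It is the convex hull of the three ellipses $[1,(400)]$, $[1,(310)]$, $[1,(220)]$ and the three points $[1,(211)]$, $[0,(310)]$, $[0,(211)]$.

For five pions it has dimension seven. It is the convex hull of the three ellipses $[1,(410)]$, $[1,(320)]$, $[1,(311)]$ and the six points $[1,(500)]$, $[1,(221)]$, $[0,(500)]$, $[0,(410)]$, $[0,(320)]$, $[0,(221)]$.

All the coordinates are given by (\ref{iso}) and Table 1. The maximum of a linear combination of fractions on an ellipse is the larger eigenvalue of a $2\times2$ matrix. For example, the largest allowed values of the single fractions are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
n=4&f_{00}&f_{02}&f_{04}&f_{11}&f_{13}&f_{20}&f_{22}&\\
\max&\frac47&\frac7{10}&\frac9{35}&1&\frac25&\frac{18}{35}&\frac35&\\\hline
n=5&f_{01}&f_{03}&f_{05}&f_{10}&f_{12}&f_{14}&f_{21}&f_{23}\\
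\max&\frac7{10}&\frac25&\frac3{14}&\frac{24}{35}&1&\frac3{10}&\frac35&\frac25
\end{array}
\]

\section{Optimal inequalities for arbitrary \boldmath$n$}

We take $n\ge2$ throughout this section.

The first quantity of interest is the mean number of neutral pions, $\bar k=\sum kf_{jk}$. The tensor $\sum_e\langle A^{ae}|E_{cd}|A^{be}\rangle$ is isotropic, so it has the form
\[
x\,\delta_{ab}\delta_{cd}+y\,\delta_{ac}\delta_{bd}+z\,\delta_{ad}\delta_{bc}.
\]
We normalize $\sum\|A^{ab}\|^2=1$. Since $N_0=E_{33}$ and $\epsilon_3=0$, we have $\bar k=3x$. Let $X'$ be defined as $X$ with $E_{ca}$ in place of $E_{ac}$, and put $Y=X+X'$. The contractions of the tensor give $9x+3(y+z)=n$ and $6x+12(y+z)=\av Y$, where $\av Y$ is the expectation value in the state $A$. Hence
\[
\bar k=\frac{4n-\av Y}{10}.
\]
By (\ref{rot}), $(X-X')\mu=2\mu+\mu^T-(\tr\mu)\,\mathbf 1$. Together with (\ref{X}) this gives
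\[
Y_{\rm odd}=\begin{pmatrix}2\ell_{r_1}-2&1\\-1&2\ell_{r_2}-2\end{pmatrix},\qquad
Y_{\rm even}=\begin{pmatrix}2\ell_1-2&-1&-1\\1&2\ell_2-2&-1\\1&1&2\ell_3-2\end{pmatrix},
\]
acting on the range of $G$. For $\IK=0$ the same steps give $X=\ell_r$, $X-X'=2$ and $Y=2\ell_r-2$.

The eigenvalues of $Y$ on the range of $G$ are real, because $Y$ is hermitian for the scalar product of the tensors. Each matrix above is diagonal plus real antisymmetric, so a real eigenvalue lies between its extreme diagonal elements. In particular $-2\le Y\le2n+2$.

Let $n$ be odd. The value $2n+2$ is reached by $[0,(n00)]$. A negative eigenvalue requires $n_3=0$ and $\IK=1$. The class is then odd with $r_2=3$, and the lower eigenvalue is $\kappa-2-\sqrt{\kappa^2-1}$, which decreases with $\kappa$. Since $(n00)$ has $r_1=2$, the largest $\kappa$ is $n+1$, reached for $(n-1,1,0)$.

Let $n$ be even. The value $-2$ is reached by $[0,(n-1,1,0)]$. All the classes other than $(n00)$ have $Y\le2n$. For $(n00)$ the range of $G$ is $\mu_{22}=\mu_{33}$, where $Y$ reduces to $\left(\begin{smallmatrix}2n+2&-2\\1&-1\end{smallmatrix}\right)$. Its larger eigenvalue is $\frac12\big(2n+1+\sqrt{4n^2+12n+1}\big)$, which exceeds $2n$.

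The exact range of $\bar k$ is thus
\begin{equation}\label{mean}
\begin{aligned}
\frac{n-1}5\ \le\ &\bar k\ \le\ \frac{3n+1+\sqrt{n(n+2)}}{10}&&(n\ \hbox{odd}),\\
\frac{6n-1-\sqrt{4n^2+12n+1}}{20}\ \le\ &\bar k\ \le\ \frac{2n+1}5&&(n\ \hbox{even}).
\end{aligned}
\end{equation}
The limits $(n-1)/5$ and $(2n+1)/5$ are reached with $\IK=0$ and are of the purely pionic type studied in \cite{lsp}. The two others require interference with $I=2$.

The second inequality bounds the fraction of decays without any $\pi^0$:
\begin{equation}\label{nopi}
\sum_jf_{j0}\ \le\ \frac32\,\frac{(2h)!!}{(2h+1)!!},\qquad h=\lfloor n/2\rfloor+1 .
\end{equation}
The bound is $4/5$ for $n=2,3$ and $24/35$ for $n=4,5$.

Consider first $2h-1$ isovector particles with total isospin 1 and charge $-1$. Only the classes with $n_3=0$ contribute at $t=0$, where $\alpha=1-u_1^2$ and $\beta=u_3^2$. They have $r=1$ for even $q$ and $r=2$ for odd $q$. With $i=\lceil q/2\rceil$, so that $2i\le h$, Eq.~(\ref{main0}) gives in both cases
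\[
P^1_1(0)=\tfrac32\av{\alpha^{h-2i}u_3^{2i}}
=\frac32\,\frac{(2i-1)!!}{(2i)!!}\,\frac{(2h-2i)!!}{(2h-2i+1)!!}.
\]
The step $i\to i+1$ multiplies this by $(2i+1)(2h-2i+1)/[(2i+2)(2h-2i)]$, which is less than 1 when $2i+2\le h$. The maximum is therefore the right-hand side of (\ref{nopi}), reached by the symmetric class. This settles the case of odd $n$ with $\IK=0$.

It also settles the case of even $n$. A final state without $\pi^0$ then has a charged kaon pair, so $\IK=1$. We count the pair as one more isovector particle, and the event is that none of the $n+1=2h-1$ particles is neutral. The symmetric state again reaches the bound.

There remains odd $n$ with $\IK=1$. Only $j=1$ contributes, and in a given class the fraction is at most $\frac12P^1_1(0)+\frac3{10}P^2_1(0)$ by the Schwarz inequality. For $q=0$ there is no $I=2$ state. For $q>0$, Eq.~(\ref{main1}) with symmetric $m$ gives
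\[
P^2_1(0)=\begin{cases}\frac52\av{\alpha^{h-2i}u_3^{2i}(1-2u_1^2)}&(q\ \hbox{odd}),\\[1mm]
\frac52\av{\alpha^{h-2i-1}u_3^{2i}(u_3^2-u_2^2)}&(q\ \hbox{even}).\end{cases}
\]
Since $u_3^2-u_2^2\le\alpha$, both expressions are at most $\frac53P^1_1(0)$. The fraction is then at most $P^1_1(0)$, and (\ref{nopi}) is proved and optimal.

The last inequality concerns the decay in which all the pions are neutral. Only the class $(n00)$ contributes to it. Its states are the polynomials of degree $n$ in a vector $z$, with $z^2=z_3^2+2z_+z_-$. The monomials $z_+^az_-^bz_3^c$ are orthogonal, with squared norm $a!\,b!\,c!$.

For even $n$ the general tensor is $A^{ab}=(z^2)^{n/2-1}(x\,z_az_b+y\,z^2\delta_{ab})$, and (\ref{phi}) gives
\[
\Gamma_{0n}=n!\,|y|^2,\qquad \Gamma_{0,n-2}=(n-2)!\,|x+ny|^2,\qquad \Gamma_{2,n-2}=2(n-2)!\,|x|^2 .
\]
We apply the triangle inequality to $ny=(x+ny)-x$, in the space of the momentum wave functions. The other classes can only increase the last two widths. Hence
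\begin{equation}\label{allneutral}
\sqrt{\Gamma_{0n}}\le\sqrt{\frac{n-1}n}\Big(\sqrt{\Gamma_{0,n-2}}+\sqrt{\tfrac12\Gamma_{2,n-2}}\Big)\qquad(n\ \hbox{even}),
\end{equation}
with equality for the class $(n00)$ when $x$ and $x+ny$ have opposite signs. By the Schwarz inequality,
\[
\Gamma_{0n}\le\frac{3(n-1)}{2n}\big(\Gamma_{0,n-2}+\Gamma_{2,n-2}\big),
\]
with equality for $x=-ny/3$. For $n=2$ this is the inequality with coefficient $3/4$ found in \cite{ar98}.

For odd $n$ the only tensor is $A^{ab}=(z^2)^{(n-1)/2}\sum_c\varepsilon_{abc}z_c$. It has $\Gamma_{0n}:\Gamma_{0,n-2}=n!:(n-1)^2(n-2)!$, so the optimal bound is
\begin{equation}\label{allneutralodd}
\Gamma_{0n}\le\frac n{n-1}\,\Gamma_{0,n-2}\qquad(n\ \hbox{odd}).
\end{equation}

\section{Summary}

Equations (\ref{main0}) and (\ref{main1}), with the matrices (\ref{Godd}) and (\ref{Geven}), determine the isospin domain of the $K\bar Kn\pi$ widths for every $n$. Together with (\ref{kaons}) they also cover the $K_SK_S$ and $K_SK_L$ channels. For three pions the domain is given by the inequalities (\ref{ineq3}), and the neutral kaon channels obey the further constraint (\ref{ks}). For four and five pions it is given as an explicit convex hull, which completes the list of modes open in $\tau$ decay.

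The bounds (\ref{mean})--(\ref{allneutralodd}) are the best that isospin allows at each multiplicity. They refer to the isospin limit, and mass differences must be taken into account when they are compared with data close to threshold.

\end{document}
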